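\documentclass{amsart}
\usepackage{amssymb}

\title{Orientation reversing symmetries of exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{ques}[equation]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\rKO}{\widetilde{KO}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\maketitle

\section*{Introduction}

An exotic sphere can be diffeomorphic to its mirror image without having
any visible symmetry to account for this. Let $\Theta_{n}$, $n\ge 5$, be
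the group of oriented homotopy $n$-spheres~\cite{KM}. The inverse of
$\Sigma\in\Theta_{n}$ is $\Sigma$ with the opposite orientation, so
$\Sigma$ has an orientation reversing diffeomorphism exactly when
$2\Sigma=0$. That diffeomorphism comes from the $h$-cobordism theorem,
which says nothing about its order.

\begin{ques}
\label{q:main}
If $2\Sigma=0$, can the orientation of $\Sigma$ be reversed by a
diffeomorphism of finite order? If so, what is the least such order?
\end{ques}

The first part is the same as asking whether some Riemannian metric on
$\Sigma$ has an orientation reversing isometry.

\begin{eg}
\label{eg:seven}
The group $\Theta_{7}$ is cyclic of order $28$, so just one exotic
$7$-sphere, the element $14$, is diffeomorphic to its mirror image. Does
it have an orientation reversing involution?
\end{eg}

It does not, and yet its orientation can be reversed by a map of order
$4$. We answer Question~\ref{q:main} for the whole subgroup
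$bP_{n+1}\subset\Theta_{n}$ of spheres bounding parallelizable manifolds.

\begin{thm*}
Let $\Sigma\in bP_{n+1}$ have order $2$. Then $\Sigma$ has an orientation
reversing diffeomorphism of finite order. The least such order is $4$ if
$n\equiv 7\pmod 8$, and is $2$ otherwise.
\end{thm*}

The obstruction to an involution is the Eells--Kuiper invariant, and it
applies to every homotopy sphere of dimension $8k-1$
(Proposition~\ref{p:noinv}). Beyond this we leave
Question~\ref{q:main} open for spheres outside $bP_{n+1}$.

For the general problem of finding symmetries of exotic spheres see
Schultz's survey~\cite{Schultz} and Quigley's note~\cite{Quigley}. The
least order of an orientation reversing map was studied by
M\"ullner~\cite{Mullner}, who showed that among lens spaces it can be any
power of $2$. Proposition~\ref{p:noinv} is an analogue of the theorem of
Galewski--Stern~\cite{GS} and Hsiang--Pao~\cite{HP} that a homology
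$3$-sphere with an orientation reversing involution has Rokhlin invariant
zero. Its proof combines the analytic description of the Eells--Kuiper
invariant, due to Donnelly~\cite{Donnelly} and Kreck--Stolz~\cite{KS},
with a fixed point formula which for involutions is due to
Freed~\cite{Freed}. To construct the maps of order $4$ we build an action
from a homotopy trivialization of the normal bundle of its singular set,
a method used by Browder--Petrie~\cite{BP} and Schultz. That the normal
bundle of a fixed sphere can have non-zero Chern numbers goes back to
Ewing~\cite{Ewing} and Schultz. Here the exact power of $2$ in such a
Chern number has to be controlled.

\section{Involutions}
\label{s:inv}
\numberwithin{equation}{section}

The group $bP_{n+1}$ is zero for $n$ even, is generated by the Kervaire
sphere for $n\equiv1\pmod 4$, and is cyclic of even order for
$n\equiv3\pmod4$~\cite{KM}. We start with the dimensions in which an
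involution can be found. These follow quickly from classical results.

\begin{eg}
\label{eg:kervaire}
The Kervaire sphere of dimension $4k+1$ is the link of the singularity
$z_{0}^{3}+z_{1}^{2}+\dots+z_{2k+1}^{2}=0$~\cite{Brieskorn}. The
hypersurface has odd complex dimension, so complex conjugation is an
orientation reversing involution of the link.
\end{eg}

In dimension $8k+3$ we use smoothing theory~\cite{HM} and the
identification $\Theta_{n}=\pi_{n}PL/O$. The next lemma is known;
compare~\cite{Brumfiel}.

\begin{lem}
\label{l:eta}
For $k\ge1$ the element of order $2$ in $bP_{8k+4}$ has the form
$\Sigma'\circ\eta$, with $\Sigma'\in\Theta_{8k+2}$ and $2\Sigma'=0$.
\end{lem}

\begin{proof}
There is an element $\alpha\in\pi^{s}_{8k+2}$ of order $2$ for which
$\alpha\eta$ is a non-zero element of the image of $J$
(\cite{Adams}, \cite[\S1.1]{Ravenel}). Its Kervaire invariant is
zero~\cite{BrP}, so it lifts to $\tilde\alpha\in\pi_{8k+2}PL$. Let
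$\Sigma'$ be the image of $\tilde\alpha$ in $\pi_{8k+2}PL/O$. This group
injects into $\pi_{8k+2}G/O$, so $2\Sigma'=0$.

The element $\tilde\alpha\circ\eta$ is non-zero and of finite order. It is
therefore not in the subgroup $\pi_{8k+3}O=\Z$ of $\pi_{8k+3}PL$, and
$\Sigma'\circ\eta\ne0$. Since $\alpha\eta$ is in the image of $J$, the
sphere $\Sigma'\circ\eta$ maps to zero in $\pi_{8k+3}G/O$, which means
that it lies in $bP_{8k+4}$.
\end{proof}

\begin{prop}
\label{p:inv}
For $k\ge1$ the element of order $2$ in $bP_{8k+4}$ has a smooth
orientation reversing involution.
\end{prop}

\begin{proof}
Write $S^{8k+3}=S^{2}\times D^{8k+1}\cup D^{3}\times S^{8k}$ and consider
the involution which is $-1$ on the second factors. It reverses
orientation, and is free on $D^{3}\times S^{8k}$. Change the smooth
structure of the quotient $D^{3}\times\R P^{8k}$, relative to the
boundary, by a map
\[
S^{3}\wedge\R P^{8k}_{+}\to S^{3}\wedge(\R P^{8k}/\R P^{8k-2})
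=S^{8k+2}\cup_{2}e^{8k+3}\to PL/O
\]
which is $\Sigma'$ on the bottom cell. On passing to the double cover we
get a smooth orientation reversing involution of the homotopy sphere
\[
S^{3}\wedge S^{8k}\to S^{3}\wedge(\R P^{8k}/\R P^{8k-2})\to PL/O.
\]
The first arrow is the suspension of the attaching map of the next cell
of projective space. It is $\eta$ on the bottom cell, because
$Sq^{2}x^{8k-1}=x^{8k+1}$. The sphere in question is thus
$\Sigma'\circ\eta$.
\end{proof}

\section{Harmonic spinors and fixed points}
\label{s:spin}

From now on $n=8k-1$, and $\Sigma_{0}$ denotes the element of order $2$
in $bP_{8k}$.

\subsection{The Eells--Kuiper invariant}

Put
\[
t_{k}=\frac{1}{2^{4k+1}(2^{4k-1}-1)},\qquad R=\hat A_{2k}+t_{k}L_{2k}.
\]
The top Pontryagin class does not occur in $R$. Every
$\Sigma\in\Theta_{8k-1}$ bounds a spin manifold $B$~\cite{ABP}, and the
lower rational Pontryagin classes of $B$ lift uniquely to
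$H^{\ast}(B,\Sigma;\Q)$. The Eells--Kuiper invariant~\cite{EK} is the
homomorphism given by
\[
\mu(\Sigma)=R[B]-t_{k}\sign B\in\Q/\Z .
\]
A generator of $bP_{8k}$ bounds a parallelizable manifold of signature
$8$, and its order is an odd multiple of $2^{4k-2}(2^{4k-1}-1)$
(\cite{KM}, together with the Adams conjecture). Hence
$\mu(\Sigma_{0})=1/2$.

Given a metric on $\Sigma$, let $h$ be the complex dimension of the
kernel of the Dirac operator $D_{\Sigma}$.

\begin{lem}
\label{l:h}
If the metric has an orientation reversing isometry $g$, then
$\mu(\Sigma)=h/2$.
\end{lem}

\begin{proof}
Extend the metric over $B$, as a product near the boundary. The eta
invariants of the Dirac and signature operators change sign with the
orientation, so both are zero. The theorem of
Atiyah--Patodi--Singer~\cite{APS} then reads
\[
\ind D_{B}+t_{k}\sign B=\int_{B}R-\frac h2 .
\]
It remains to see that $\int_{B}R=R[B]$. Write a monomial of $R$ as
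$p_{i}\wedge\omega$ with $0<i<2k$, and choose a form $b$ on $\Sigma$ with
$db=p_{i}|_{\Sigma}$. By Stokes' theorem the integral of the monomial
differs from the corresponding Pontryagin number by
$\int_{\Sigma}b\wedge\omega$. This is independent of $b$, since
$H^{4i-1}(\Sigma;\R)=0$. Replacing $b$ by $g^{\ast}b$ changes its sign,
so it is zero.
\end{proof}

\subsection{The fixed point formula}

The parity of $h$ can be read off from the fixed points. Suppose that $g$
is an orientation reversing isometry of $\Sigma$ with $g^{4}=1$. The
normal bundle of a component $F$ of the fixed set is a sum
$N_{-1}\oplus N_{i}$, where $g$ is $-1$ on the first summand and defines
a complex structure on the second. The rank of $N_{-1}$ is odd, so $F$
has even dimension. By Smith theory the fixed set is a mod $2$ homology
sphere, and in particular $F$ is orientable. Let $\pm x_{j}$ be the Chern
roots of $(N_{-1}\oplus\R)\otimes\CC$, let $y_{j}$ be those of $N_{i}$,
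and set
\[
a(F)=\int_{F}\hat A(F)\prod_{j}\frac{1}{2\cosh(x_{j}/2)}
\prod_{j}\frac1{2\sinh(y_{j}/2+\pi i/4)} .
\]

\begin{lem}
\label{l:trace}
There are eighth roots of unity $u_{F}$ such that $\sum_{F}u_{F}\,a(F)$
is a sum of $h$ eighth roots of unity. In particular it is congruent to
$h$ modulo the prime of $\Z[e^{\pi i/4}]$ dividing $2$.
\end{lem}

\begin{proof}
Give $S^{1}$ the non-bounding spin structure. The isometry
$(x,\theta)\mapsto(gx,-\theta)$ of $\Sigma\times S^{1}$ preserves the
orientation and the spin structure, so it has a lift $\hat g$ to spinors,
with $\hat g^{8}=1$. The spaces $\mathcal H^{+}$ and $\mathcal H^{-}$ of
positive and negative harmonic spinors are both isomorphic to
$\ker D_{\Sigma}$. Clifford multiplication by $\partial/\partial\theta$
is an isomorphism between them which anticommutes with $\hat g$. The
equivariant index at $\hat g$ is therefore twice the trace of $\hat g$ on
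$\mathcal H^{+}$, and this trace is a sum of $h$ eighth roots of unity.

By the $G$-spin theorem (\cite{AS}, \cite[III, \S14]{LM}) the index is a
sum of contributions from the components $F\times\{0\}$ and
$F\times\{\pi\}$, each equal to $a(F)$ up to a power of $i$. The rotation
action of the circle lifts to spinors, and conjugation by $\hat g$ inverts
it. So the half turn commutes with $\hat g$. It interchanges the two
copies of $F$, whose contributions are therefore equal. Now divide by $2$.
\end{proof}

\begin{prop}
\label{p:noinv}
If $\Sigma\in\Theta_{8k-1}$ has a smooth orientation reversing involution
then $\mu(\Sigma)=0$. In particular $\Sigma_{0}$ has none.
\end{prop}

\begin{proof}
Choose an invariant metric. By Lemmas~\ref{l:h} and~\ref{l:trace} it is
enough to show that $\sum u_{F}a(F)=0$. If the fixed set consists of two
points, this algebraic integer has the form $2^{-4k}(u+u')$. All of its
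conjugates have absolute value less than $1$, so it is zero.

If the fixed set $F$ has positive dimension, it is a rational homology
sphere. The signature theorem shows that its rational Pontryagin classes
vanish. So do those of $N_{-1}$, since $F\to\Sigma$ is null homotopic and
$N_{i}=0$. Thus $a(F)=0$.
\end{proof}

For a map of order $4$ the Chern classes of $N_{i}$ enter the formula. The
simplest case is the one we need.

\begin{prop}
\label{p:chern}
Suppose $\Sigma\in bP_{8k}$ has an orientation reversing diffeomorphism of
order $4$ with fixed set $S^{2}$, such that $N_{-1}$ has rank one and
$c_{1}(N_{i})[S^{2}]=2^{2k+1}$. Then $\Sigma=\Sigma_{0}$.
\end{prop}

\begin{proof}
The bundle $N_{i}$ has complex rank $4k-2$, and
$2\sinh(y/2+\pi i/4)=i\sqrt2\,(1-iy/2+\cdots)$. So
\[
a(S^{2})=\frac12\,(i\sqrt2)^{-(4k-2)}\cdot\frac{i}{2}\,c_{1}(N_{i})[S^{2}]=-i .
\]
It follows that $h$ is odd and $\mu(\Sigma)=1/2$. Thus $\Sigma\neq 0$,
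while $2\Sigma=0$.
\end{proof}

What is left of the theorem is the following.

\begin{ques}
\label{q:chern}
Is there an action of $\Z/4$ on some element of $bP_{8k}$ having the fixed
point data of Proposition~\ref{p:chern}?
\end{ques}

\section{Equivariant sphere bundles and surgery}
\label{s:surgery}

Let $C$ be the cyclic group of order $4$ with generator $g$, and
$C'=\{1,g^{2}\}$. Let $W$ be $\CC^{4k-2}$ with $g$ acting by $i$, and $S$
its unit sphere. Let $g$ act on $D^{4}$ by a reflection and put
$Y=\partial D^{4}$. The fixed set of $Y$ is the equator $S^{2}$, on which
we choose a base point. We are going to modify the linear action on
\begin{equation}
\label{e:linear}
S^{8k-1}=Y\times D(W)\cup D^{4}\times S
\end{equation}
by replacing $Y\times W$ with a non-trivial bundle.

\subsection{Trivialized bundles}

\begin{defin}
A \emph{trivialized bundle} is a real $C$-vector bundle $N$ over $Y$ on
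which $g^{2}=-1$, together with an equivariant fiber homotopy equivalence
$f:S(N)\to Y\times S$ which is a linear isometry near the base point. Over
$S^{2}$ the element $g$ makes $N$ a complex vector bundle, and we write
$c(N)$ for its Chern number.
\end{defin}

Set $L=S/C$ and $P=S/C'$. Let $I=[-1,1]$ with $g$ acting by $-1$, and
$T=(I\times S)/C$. Thus $T$ is a non-orientable interval bundle over the
lens space $L$, with boundary $P$. We identify $Y$ with $(D^{2}\times
I)/\partial$, and add trivialized bundles by placing them side by side in
the $D^{2}$ coordinate. A trivialized bundle gives a homotopy equivalence
$f/C$ with target $D^{2}\times T$ which is a diffeomorphism on the
boundary.

Extending $f$ radially and passing to homotopy orbits gives a proper fiber
homotopy equivalence of vector bundles. This is classified by a map
\[
\nu(N,f):X=EC_{+}\wedge_{C}Y\to G/O,
\]
whose image in $BSO$ is $N-W$, up to a sign convention. Regard $S$ as a
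subspace of $EC$. Then $X$ contains
\[
X_{W}=S_{+}\wedge_{C}Y=(D^{2}\times T)/\partial=S^{2}\wedge(T/P),
\]
which in turn contains $S^{2}\wedge L_{+}$.

\begin{lem}
\label{l:normal}
The restriction of $\nu(N,f)$ to $X_{W}$ is the normal invariant of $f/C$.
\end{lem}

\begin{proof}
The normal map associated with a proper fiber homotopy equivalence of
vector bundles is the transverse inverse image of a section of the target.
Apply this to
\[
f\times1:N\times S\to(Y\times W)\times S
\]
over $Y\times S$, taking $f$ smooth on $S(N)$ and using the equivariant
section $(y,v)\mapsto(y,v,v)$. The map is transverse to this section, and
the inverse image is the graph of $f$ on $S(N)$. Now divide by $C$.
\end{proof}

We next construct two trivialized bundles for $k=1$. In that case $L$ has
dimension $3$. The groups $\pi_{j}G/O$ for $j=2,\dots,6$ are
$\Z/2,0,\Z,0,\Z/2$, and so
\begin{equation}
\label{e:group}
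[S^{2}\wedge L_{+},G/O]=\pi_{2}G/O\oplus H^{2}(L;\Z)=\Z/2\oplus\Z/4 .
\end{equation}

\begin{lem}
\label{l:bundles}
For $k=1$ there are trivialized bundles $(N_{0},f_{0})$ and
$(N_{1},f_{1})$ such that
\begin{enumerate}
\item[(i)] $c(N_{0})=8$, and the image of $\nu(N_{0},f_{0})$
in~\eqref{e:group} is divisible by $2$;
\item[(ii)] $c(N_{1})=0$, and the image of $\nu(N_{1},f_{1})$
in~\eqref{e:group} is $(0,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal F$ and $\mathcal F'$ be the identity components of the
spaces of $C$-maps and of $C'$-maps $S^{3}\to S^{3}$. An element of
$\pi_{2}(\mathcal F,U(2))$ describes a complex bundle over $S^{2}$ with an
equivariant fiber homotopy trivialization, and its boundary in
$\pi_{1}U(2)=\Z$ is the Chern number. If its image in
$\pi_{2}(\mathcal F',SO(4))$ is zero, these data extend $C'$-equivariantly
over one hemisphere of $Y$. Transporting the extension by $g$ to the other
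hemisphere then gives a trivialized bundle.

Think of $S^{3}$ as the unit quaternions, with $g$ acting by left
multiplication by $i$. Writing a self-map as $x\mapsto x\,u(x)$ identifies
$\mathcal F$ and $\mathcal F'$ with components of the spaces of maps
$L\to S^{3}$ and $P\to S^{3}$. The homotopy groups of $S^{3}$ are stable
through dimension $5$. The manifolds $L$ and $P$ are parallelizable, so
their top cells split off stably. Hence
\[
\pi_{1}\mathcal F=\pi^{2}_{s}(L)=\Z/4\oplus\Z/2,\qquad
\pi_{2}\mathcal F'=\pi^{1}_{s}(P)=\Z/2\oplus\Z/2 .
\]
By the first formula there is $\varphi\in\pi_{2}(\mathcal F,U(2))$ with
Chern number $4$. Since $\pi_{1}SO(4)=\Z/2$, its image in
$\pi_{2}(\mathcal F',SO(4))$ comes from $\pi_{2}\mathcal F'$. By the
second formula the image of $2\varphi$ is zero. This gives
$(N_{0},f_{0})$.

For $(N_{1},f_{1})$ use the element $\psi\in\pi_{2}\mathcal F$ given by
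$\eta^{2}$ on the top cell of $S^{2}\wedge L_{+}$. It maps to zero in
$\pi_{2}\mathcal F'$ because $P\to L$ has degree $2$. The family $\psi$
differs from the identity by a copy of $\eta^{2}$ on each ball of a free
orbit of small balls. So on $S^{2}\wedge L_{+}$ the map $\nu$ comes from
the map to $SG$ given by $1+\eta^{2}\cdot\mathrm{tr}(1)$, where
$\mathrm{tr}$ is the transfer of the covering $S\to L$.

The image of this map in~\eqref{e:group} has first coordinate zero and is
killed by $2$, so we need only show that it is non-zero. A $4$-cycle is an
odd permutation, so $\mathrm{tr}(1)$ restricts to $4+\eta$ on the
$1$-skeleton of $L$. Our map to $SG$ is therefore $\eta^{3}\ne0$ on the
$3$-cell. A lift to $SO$ would restrict on the $3$-cell to an element of
$\pi_{3}SO=\Z$ killed by $4$, hence to zero. So there is no lift.
\end{proof}

For $k>1$ we add the product bundle with fiber $\CC^{4k-4}$ to
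$(N_{0},f_{0})$, and keep the same name.

\subsection{The surgery obstruction}

We use the following facts. The Whitehead groups of $C$ and $C'$ are zero.
The group $L_{8k-2}(C')=\Z/2$ is detected by the Kervaire invariant, and
$L_{8k-1}(C')=\Z/2$ is generated by the product of the Kervaire problem
with a circle representing $g^{2}$~\cite[\S13A]{Wall}. The multisignature
and the Kervaire invariant give an isomorphism
\begin{equation}
\label{e:L}
L_{8k-2}(C)\cong\Z\cdot4(\lambda-\bar\lambda)\oplus\Z/2,
\end{equation}
in which $\lambda$ is the character with $\lambda(g)=i$~\cite{HT,MW}.

Let $L_{\ast}(C^{-})$ denote the groups for the non-trivial orientation
character. They are killed by $2$. Indeed in this case $g\bar g=-1$, so
multiplication by $g$ is an isomorphism from any quadratic Poincar\'e
complex to its negative.

\begin{defin}
A \emph{split cobordism} is a normal map
$\mathcal C\to D^{2}\times T\times[0,1]$, transverse to
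$D^{2}\times L\times[0,1]$, which is a diffeomorphism over the bottom and
the sides. Over the top it is required to be a homotopy equivalence, both
on $D^{2}\times L$ and on the complement of a tubular neighborhood of it.
\end{defin}

A split cobordism has a surgery obstruction $o(\mathcal C)\in
L_{8k-1}(C^{-})$. Its restriction to $D^{2}\times L\times[0,1]$ has an
obstruction $x(\mathcal C)\in L_{8k-2}(C)$. Both are additive when
cobordisms are placed side by side.

\begin{lem}
\label{l:split}
If $x(\mathcal C)$ is divisible by $2$ then $o(\mathcal C)=0$.
\end{lem}

\begin{proof}
Suppose first that $x(\mathcal C)=0$. After surgery the map is a homotopy
equivalence over a tubular neighborhood of $D^{2}\times L\times[0,1]$. The
rest of the target has fundamental group $C'$, so $o(\mathcal C)$ is in
the image of $L_{8k-1}(C')$. This image is zero, since the product of the
Kervaire problem with a circle representing $g^{2}$ bounds its product
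with a M\"obius band whose core represents $g$.

Next we show that every $x'\in L_{8k-2}(C)$ is $x(\mathcal C')$ for some
split cobordism. By Wall's realization theorem, $x'$ is the obstruction of
a normal map $Z\to D^{2}\times L\times[0,1]$ which is a diffeomorphism on
the bottom and sides and a homotopy equivalence on the top. Pull the
interval bundle $T$ back to $Z$. The boundary of the resulting normal map
consists of the double cover $\tilde Z$ and of homotopy equivalences, so
the Kervaire invariant of $\tilde Z$ is zero. Thus $\tilde Z$ is normally
cobordant, relative to its boundary, to a homotopy equivalence. By the
$s$-cobordism theorem that equivalence is homotopic to a diffeomorphism,
by a homotopy fixed on the bottom and sides and preserving the top.
Attach the normal cobordism and the homotopy to the interval bundle as a
collar. The result is $\mathcal C'$.

Finally, if $x(\mathcal C)=-2x'$ then $x(\mathcal C+2\mathcal C')=0$, and
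so $o(\mathcal C)=o(\mathcal C+2\mathcal C')=0$.
\end{proof}

Now let $(N,f)$ be a trivialized bundle and $H$ a null homotopy of the
restriction of $\nu(N,f)$ to $X_{W}$. By Lemma~\ref{l:normal}, $H$
determines a split cobordism $\mathcal C_{H}$ from the identity to $f/C$.
We attach two invariants to $H$. The first is the Kervaire invariant
\[
\kappa(H)\in\Z/2
\]
of $x(\mathcal C_{H})$. For the second, pull $\nu$ back to $Y\wedge
EC_{+}$ and $H$ back to $Y\wedge S_{+}$. Together they define a map on
$Y\wedge(EC/S)\simeq S^{8k-1}$, and so an element
\[
\delta(H)\in\pi_{8k-1}G/O .
\]

\begin{prop}
\label{p:action}
Suppose that $c(N)=2^{2k+1}$, $\kappa(H)=0$ and $\delta(H)=0$. Then
$\Sigma_{0}$ has an orientation reversing diffeomorphism of order $4$.
\end{prop}

\begin{proof}
Let $\tilde{\mathcal C}$ be the $4$-fold cover of $\mathcal C_{H}$,
extended by a product near the base point of $Y$. It is a free
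$C$-cobordism from $S(N)$ to $Y\times S$. Form the closed $C$-manifold
\[
\Sigma=D(N)\cup\tilde{\mathcal C}\cup D^{4}\times S,
\]
with its map to~\eqref{e:linear}. The element $g$ reverses the orientation
of $\Sigma$ and has the fixed point data of Proposition~\ref{p:chern}.

Let $E\subset\Sigma$ be the inverse image of the invariant equator
$S^{2}\times D(W)\cup D^{3}\times S$. By Novikov additivity, the value at
$g$ of the multisignature of $x(\mathcal C_{H})$ is $\pm\sign(g,E)$. The
$G$-signature theorem~\cite{AS} and the expansion
$\coth(y+\pi i/4)=-i(1+2iy+\cdots)$ give
\[
\sign(g,E)=\int_{S^{2}}\prod_{j=1}^{4k-2}\coth(y_{j}+\pi i/4)
=-2i\,c(N)=-2^{2k+2}i .
\]
The value of $4(\lambda-\bar\lambda)$ at $g$ is $8i$. Since $\kappa(H)=0$,
it follows from~\eqref{e:L} that $x(\mathcal C_{H})$ is divisible by $2$.
By Lemma~\ref{l:split} we may do surgery on $\mathcal C_{H}$ to make it a
homotopy equivalence. Then $\Sigma$ is a homotopy sphere.

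It remains to compute the normal invariant of $\Sigma$, with the action
forgotten. The proof of Lemma~\ref{l:normal} works with $D(W)$ in place of
$S$. It shows that this invariant is given by $(N,f)$ over $Y\times D(W)$,
by $H$ over a collar of $Y\times S$, and by the constant map over
$D^{4}\times S$. This is $\pm\delta(H)=0$. So $\Sigma\in bP_{8k}$, and
Proposition~\ref{p:chern} applies.
\end{proof}

Question~\ref{q:chern} has now become a problem in homotopy theory.

\begin{ques}
\label{q:null}
Is there a trivialized bundle with $c(N)=2^{2k+1}$, and a null homotopy
$H$ of its normal invariant, with $\kappa(H)=0$ and $\delta(H)=0$?
\end{ques}

In the two lowest dimensions the condition on $\kappa$ can be ignored.

\begin{lem}
\label{l:low}
If $k\le2$, one can alter $H$ so as to change $\kappa(H)$ without changing
$\delta(H)$.
\end{lem}

\begin{proof}
Let $\theta\in\pi^{s}_{8k-2}$ be the square of the Hopf map. It has order
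$2$ and Kervaire invariant one, and $\theta\eta=0$~\cite{Toda}. The top
two cells of $S^{1}\wedge X_{W}$ form a Moore space, so there is a map
\[
S^{1}\wedge X_{W}\to S^{8k-2}\cup_{2}e^{8k-1}\to G/O
\]
given by $\theta$ on $S^{8k-2}$. Add this map to $H$. Multiplication by
the generator of $H^{1}(L;\Z/2)$ is non-zero on $H^{8k-6}(L;\Z/2)$, so
$S^{3}\wedge L_{+}$ maps to $S^{8k-2}$ with odd degree. Thus $\kappa$
changes. The group $\pi_{8k-1}$ of the Moore space is generated by $\eta$
on the bottom cell, so $\delta$ changes by a multiple of $\theta\eta=0$.
\end{proof}

\section{Symmetries of order four}
\label{s:four}

\subsection{Dimensions greater than seven}

Suppose $k\ge2$ and put $q=4^{k-1}$. The sum of $q$ copies of
$(N_{0},f_{0})$ has Chern number $2^{2k+1}$, and this is the bundle we use
to answer Question~\ref{q:null}. We first describe
$\nu_{0}=\nu(N_{0},f_{0})$ in terms of $K$-theory.

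Recall that $KO_{C}^{\ast}(\pt)=KO^{\ast}\oplus KO^{\ast}\oplus K^{\ast}$.
Write $r$ for realification and $\beta\in\tilde K(S^{2})$ for the Bott
class. Then $\rKO_{C}(S^{2})$ is generated by $r(\beta)$ and
$r(\beta\lambda^{2})$, which have order $2$, and by
$r(\beta\lambda)=-r(\beta\bar\lambda)$, which has infinite order. Since
$\rKO_{C'}(S^{3})=0$, the restriction
\[
\rKO_{C}(Y)\to\rKO_{C}(S^{2})
\]
is injective.

The quaternionification of the line bundle $\mathcal O(1)\otimes\lambda$
on $S^{2}$ is trivial when the action is forgotten. It therefore extends
over a hemisphere, and so to a quaternionic $C$-line bundle on $Y$. Let
$y\in\widetilde{KSp}_{C}(Y)$ be its reduced class and $z\in\rKO_{C}(Y)$
the underlying real class. On $S^{2}$ we have $z=2r(\beta\lambda)$.

The solution of the Adams conjecture provides a map $\gamma:BSO\to
(G/O)_{(2)}$ lifting $\psi^{3}-1$~\cite[Ch.~5]{MM}. The reduced homology
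groups of $X$ and $X_{W}$ are finite $2$-groups, so the localization makes
no difference to maps from these spaces, and we omit it.

\begin{lem}
\label{l:adams}
In $[X,G/O]$ one has $\nu_{0}=\pm\gamma(z)+\tau$, where $4\tau=0$.
\end{lem}

\begin{proof}
On $S^{2}$ we have $N_{0}-W=8r(\beta\lambda)$ and
$\psi^{3}r(\beta\lambda)=r(3\beta\bar\lambda)=-3r(\beta\lambda)$. Hence
$N_{0}-W=-(\psi^{3}-1)z$ on $Y$. With the appropriate sign, $\tau$ then
comes from $[X,SG]$, which is the stable cohomotopy group
$\tilde\pi_{s}^{0}(X)$. There is an exact sequence
\[
\pi_{s}^{-3}(BC)\to\pi_{s}^{-3}(BC')\to\tilde\pi_{s}^{0}(X)\to\pi_{s}^{-2}(BC).
\]
The cokernel of the first map is killed by $2$, because transfer followed
by restriction is multiplication by $2$. By the Segal
conjecture~\cite{Carlsson} the last group is
$\pi_{2}^{s}\oplus\pi_{2}^{s}(B\Z/2_{+})\oplus\pi^{s}_{2}(B\Z/4_{+})$,
which is also killed by $2$.
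\end{proof}

Let $M=S^{2}\cup_{q}e^{3}$. A null homotopy of $q$ times a map on
$X_{W}=S^{2}\wedge(T/P)$ amounts to an extension of that map over
$M\wedge(T/P)$.

\begin{lem}
\label{l:extend}
The restriction of $z$ to $X_{W}$ extends to a map $\tilde
z:M\wedge(T/P)\to BSO$, and the restriction of $\tilde z$ to $M\wedge
L_{+}$ lifts to $BU$.
\end{lem}

\begin{proof}
Let $\Lambda$ be $\HH$ with $g$ acting by left multiplication by $i$, and
let $e=\HH-\Lambda\in KSp_{C}(\pt)$. The class $e$ vanishes on
$S(\Lambda)$. As $S$ is the join of $2k-1$ copies of $S(\Lambda)$, the
class $e^{2k-1}$ vanishes on $S$. The complex class underlying $e$ is
$2-\lambda-\bar\lambda$, and by comparing characters one finds
\[
\lambda(2-\lambda-\bar\lambda)^{2k-1}=qw,\qquad
w=\lambda-\bar\lambda-q(1-\lambda+\lambda^{2}-\bar\lambda).
\]
In particular $qw=0$ in $K(L)$. Since $q$ is even,
$r(\beta w)=2r(\beta\lambda)$, which is the restriction of $z$ to $S^{2}$.

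The class $y\,e^{2k-1}\in\rKO_{C}(Y)$ restricts on $S^{2}$ to
$r(\beta\cdot qw)$. So $qz=y\,e^{2k-1}$, and this vanishes on $Y\wedge
S_{+}$. Thus $\tilde z$ exists.

Because $qw=0$ in $K(L)$, the class $\beta w$ extends over $M\wedge
L_{+}$, and the realification of an extension is an extension of $z$. To
identify it with $\tilde z$ it suffices to show that $KO^{-3}(L)=0$. In
the exact sequence
\[
KO_{C}^{-3}(\pt)\to KO^{-3}(L)\to\rKO{}_{C}^{-2}(S^{W})\to
KO_{C}^{-2}(\pt)\to KO^{-2}(L)
\]
the first group is zero. Since $W$ is a spin representation of dimension
$8k-4$, the third is $KO_{C}^{-6}(\pt)=\Z$~\cite{Atiyah}. It injects into
the fourth, since its image contains the element $2q\,r(\beta\lambda)$ of
infinite order.
\end{proof}

Choose an extension of $\tau$ over $X\cup_{4}CX$, and pull it back to
$X\cup_{q}CX$ along the map which is the identity on $X$ and has degree
$q/4$ on the quotient. Call the result $\tilde\tau$. Fix a homotopy on $X$
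expressing the equation of Lemma~\ref{l:adams}. Then
\[
\tilde\nu=\pm\gamma(\tilde z)+\tilde\tau:M\wedge(T/P)\to G/O
\]
defines a null homotopy $H$ of $q\nu_{0}$ on $X_{W}$.

\begin{lem}
\label{l:delta}
One has $\delta(H)=0$.
\end{lem}

\begin{proof}
The definition of $\delta$ makes sense for a map from $X$ to any space,
together with a null homotopy on $X_{W}$. It is additive, and natural in
the target. The contribution of $\gamma(\tilde z)$ therefore comes from
$\pi_{8k-1}BSO=0$. The contribution of $\tilde\tau$ is zero because that
null homotopy is defined on all of $X$.
\end{proof}

\begin{lem}
\label{l:kappa}
If $k\ge3$ then $\kappa(H)=0$.
\end{lem}

\begin{proof}
The part of $\mathcal C_{H}$ over $D^{2}\times L\times[0,1]$ has at its
top $q$ copies of one homotopy equivalence, lying over $q$ disjoint discs
in $D^{2}$. Glue these copies together in pairs. This does not change the
Kervaire invariant. It produces a normal map to $Q\times L$, with $Q$ a
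$3$-dimensional handlebody, which is a diffeomorphism on the boundary and
is classified by
\[
(Q/\partial Q)\wedge L_{+}\to M\wedge L_{+}\xrightarrow{\tilde\nu}G/O .
\]
Sullivan's formula~\cite{RS,BMM} says that there are classes $K_{4j-2}\in
H^{4j-2}(G/O;\Z/2)$ such that the Kervaire invariant is the value on the
fundamental class of $V^{2}\cdot\sum_{j}K_{4j-2}$, where $V$ is the total
Wu class. Since $Q$ is homotopy equivalent to a graph, $V^{2}$ comes from
$L$. So it is enough to prove that each $\tilde\nu^{\ast}K_{4j-2}$ has
zero component in $H^{3}(M)\otimes H^{\ast}(L)$, the coefficients being
$\Z/2$.

The space $M\wedge L_{+}$ is a suspension, so the two summands of
$\tilde\nu$ can be treated separately. For $\tilde\tau$ the component
vanishes because $q/4$ is even.

For $\gamma(\tilde z)$ write $M=S^{1}\wedge M'$, and let $u:M'\wedge
L_{+}\to U$ be the adjoint of the lift in Lemma~\ref{l:extend}. Let
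$x_{2j-1}\in H^{2j-1}(U)$ be the cohomology suspension of $c_{j}$. The
suspension kills decomposables, so our class is a multiple of
$u^{\ast}x_{4j-3}$, and we must find its component in $H^{2}(M')\otimes
H^{\ast}(L)$. For $j=1$ this is zero for reasons of degree. For $j\ge2$
use the relation
\[
x_{4j-3}=Sq^{2j-2}x_{2j-1}.
\]
Since $4$ divides $q$, the Steenrod squares act trivially on
$H^{\ast}(M')$. The component is therefore obtained by applying
$Sq^{2j-2}$ to a class in $H^{2j-3}(L)$, and so is zero.
\end{proof}

Lemmas~\ref{l:delta} and~\ref{l:kappa}, with Lemma~\ref{l:low} when $k=2$,
verify the hypotheses of Proposition~\ref{p:action}.

\begin{cor}
\label{c:high}
For $k\ge2$ the sphere $\Sigma_{0}\in bP_{8k}$ has an orientation
reversing diffeomorphism of order $4$. \qed
\end{cor}

\subsection{The seven sphere}

There remains the sphere of Example~\ref{eg:seven}. Here $q=1$, so taking
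$q$ copies does nothing to remove $\tau$. We use the second bundle of
Lemma~\ref{l:bundles} instead.

By that lemma the image of $\nu(N_{0},f_{0})$ in $\Z/2\oplus\Z/4$ is $0$
or $(0,2)$. In the first case take $(N,f)=(N_{0},f_{0})$, and in the
second add $(N_{1},f_{1})$ to it. Either way $c(N)=8$, and $\nu(N,f)$ is
null on $S^{2}\wedge L_{+}$. The cofibration sequence
\[
S^{2}\wedge L_{+}\to X_{W}\to S^{3}\wedge P_{+}
\]
shows that the normal invariant comes from $[S^{3}\wedge P_{+},G/O]$. As
$H^{1}(P;\Z)=0$, this group is generated by $\pi_{6}G/O=\Z/2$ on the top
cell. That generator gives a normal map of Kervaire invariant one, whereas
$f/C$ is a homotopy equivalence. So $\nu(N,f)$ has a null homotopy $H$ on
$X_{W}$.

By Lemma~\ref{l:low} we may suppose that $\kappa(H)=0$, and $\delta(H)$
lies in $\pi_{7}G/O=0$. Proposition~\ref{p:action} gives the existence
statement below, and Proposition~\ref{p:noinv} the other one.

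\begin{cor}
\label{c:seven}
The exotic sphere $14\in\Theta_{7}$ has an orientation reversing
diffeomorphism of order $4$, and none of order $2$. \qed
\end{cor}

An orientation reversing map of finite order has even order. So the
theorem of the introduction follows from Example~\ref{eg:kervaire},
Propositions~\ref{p:inv} and~\ref{p:noinv}, and Corollaries~\ref{c:high}
and~\ref{c:seven}. In particular exactly one exotic $7$-sphere carries a
metric with an orientation reversing isometry. By Lemma~\ref{l:h} every
such metric has a non-zero harmonic spinor, and so none of them has
positive scalar curvature.

\end{document}
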